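\documentclass[12pt]{article}
\usepackage[margin=0.9in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{example}{Example}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\def\E{\mathbb E}
\def\PP{\mathbb P}
\def\A{\mathsf A}
\def\cE{\mathcal E}
\def\cF{\mathcal F}
\def\Var{\operatorname{Var}}
\def\Ent{\operatorname{Ent}}
\def\Re{\operatorname{Re}}
\def\dd{\,\mathrm d}

\begin{document}
\title{Optimal and universal two-sample rank tests\\ against arbitrary alternatives}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Rank tests match the likelihood-ratio test against smooth local alternatives, but this does not say how many observations they need to separate a given pair of distributions. We determine that number, up to absolute constants, for every pair of continuous distributions and every error level $\alpha\le1/4$. No regularity is assumed and no limit is taken. We then show that the optimum is always attained, up to one logarithmic factor, by scanning a rank statistic of degree two along the pooled sample. Finally, we construct a single multiscale statistic of Dixon's type that uses no knowledge of the alternative. Whenever any rank test separates two distributions with $m$ observations, this statistic does so with $O(m^{5/4}\log^{3/2}m)$ observations. No test can improve the exponent $5/4$.
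\end{abstract}

\section{Introduction}

Let $X_1,\dots,X_n\sim F$ and $Y_1,\dots,Y_n\sim G$ be independent, with $F$ and $G$ continuous, and consider the hypothesis $\mathcal H_0:F=G$. Sorting the pooled sample and writing $+1$ for each $X$ and $-1$ for each $Y$ produces a word $w\in\{\pm1\}^{2n}$. A \emph{rank test} is a possibly randomized test that depends on this word only. For $F\ne G$ and $0<\alpha\le1/4$, put
\[
n_\alpha(F,G)=\min\{n:\text{ some rank test of level $\alpha$ has power at least $1-\alpha$ against }(F,G)\},
\]
and abbreviate $n_*=n_{1/4}$. Hoeffding \cite{Hoe51} expressed the law of $w$ through order statistics, and Lehmann \cite{Leh53} found alternatives for which it is explicit. For general alternatives, power at fixed sample sizes has long been regarded as intractable (see the account in \cite{vZ11}). The existing theory mainly treats three situations.
\begin{enumerate}[label=(\alph*)]
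\item If $G$ approaches $F$ along a fixed smooth direction, then linear statistics of ranks or of rank spacings are efficient \cite{CS58,HR80}, and second-order expansions of power are available \cite{BZ78}.
\item If $(F,G)$ is fixed and $n\to\infty$, then ranks attain the best Bahadur slope \cite{Haj74}. This holds only once $n$ is large enough to resolve the features of the pair.
\item If $(F,G)$ ranges over a structured class, then worst-case guarantees are known \cite{Roh11,DKN15,CLV23}. The closest to our work is due to Diakonikolas, Kane and Nikishkin \cite{DKN15}. They show that pairs differing by $\varepsilon$ on some partition into $k$ intervals require, in the worst case, a sample size of order $\max(k^{4/5}\varepsilon^{-6/5},k^{1/2}\varepsilon^{-2})$.
\end{enumerate}

Our starting point is the work of Erdmann-Pham, Terhorst and Song \cite{ETS20}. They compute finite-sample null distributions for weighted $p$-norms of rank spacings and for maxima of such norms, and propose these as distribution-free substitutes for likelihood ratios. Their evidence for power comes from situation (a) and from simulations. This leaves three questions. How much can ranks detect in finite samples? Are linear statistics, quadratic statistics and their maxima enough to detect it? What is lost if the alternative is unknown?

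We answer these questions for all pairs $(F,G)$. Section~\ref{sec:known} gives a formula for $n_\alpha$ up to absolute constants. It plays the role for rank tests that the Hellinger distance plays for the likelihood-ratio test, and to our knowledge it is the first such characterization. Section~\ref{sec:two} shows that maxima of statistics of degree two are optimal up to a logarithm. Section~\ref{sec:unknown} shows that ignorance of the alternative raises the sample size from $n_*$ to $n_*^{5/4}$ in the worst case, up to logarithms. Section~\ref{sec:app} removes the restriction to rank tests when the measurement scale is unknown, and works out two families of alternatives.

Throughout, $c$ and $C$ denote positive absolute constants that may change from line to line, and $a\asymp b$ means $cb\le a\le Cb$. All proofs are in the Supplementary Material.

\section{The case of a known alternative}\label{sec:known}

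Let $H=(F+G)/2$. Then $H(X_1)$ and $H(Y_1)$ have densities $1+h$ and $1-h$ on $[0,1]$, for a function $h$ with $|h|\le1$ and $\int h=0$. Every such function arises, and $h=0$ exactly when $F=G$. We set $h=0$ outside $[0,1]$. Applying $H$ almost surely preserves the word, so $n_\alpha$ depends on $h$ alone.

Let $U_1<\dots<U_N$ and $U'_1<\dots<U'_N$ be the order statistics of two independent uniform samples on $[0,1]$, and define
\[
K_N=\E\prod_{j=1}^N\bigl(1+h(U_j)h(U_j')\bigr).
\]

\begin{theorem}\label{thm:main}
For all continuous $F\ne G$ and all $0<\alpha\le1/4$,
\[
n_\alpha(F,G)\asymp N_\alpha:=\min\{N:K_N\ge1/\alpha\}.
\]
\end{theorem}

\begin{remark}
Setting $U'=U$ turns $K_N$ into $(1+\|h\|_2^2)^N$. This recovers the sample size $\|h\|_2^{-2}$ of the likelihood-ratio test at a fixed level. The cost of ranking is therefore the correlation that $h$ loses when the order statistics are redrawn.
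\end{remark}

\begin{remark}
No enumeration of words is needed. We have $K_N=N!^2k_N(1,1)$, where $k_0=1$ and
\[
k_j(x,y)=\int_0^x\!\!\int_0^y(1+h(u)h(v))\,k_{j-1}(u,v)\dd v\dd u .
\]
Up to normalization this is the level-$N$ signature kernel \cite{KO19} of the curve $(F,G)$. The link between random words and signatures of monotone curves appears in \cite{CDNX17}.
\end{remark}

To explain the theorem, draw $N$ observations, each from $F$ or $G$ according to a fair coin. Let $P_N$ be the law of the resulting word. Under $\mathcal H_0$ the law is the uniform measure $Q_N$ on $\{\pm1\}^N$, and the likelihood ratio is
\begin{equation}\label{eq:L}
L(w)=\E\prod_{j=1}^N(1+w_jh(U_j)).
\end{equation}
With $z_N(q)=\E_{Q_N}L^q$, we have $K_N=z_N(2)$. The lower bound on $n_\alpha$ is thus the usual second moment bound. The content lies in the converse, since second moments of mixtures are often inflated by rare events that no test can exploit. The next result shows that for ranks this costs at most a constant factor in sample size. Write $\pi_t(N)=e^{-t}t^N/N!$, let $P^t$ and $Q^t$ be the mixtures of $P_N$ and $Q_N$ over $N\sim\pi_t$, and put
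\[
Z(q,t)=\sum_{N\ge0}\pi_t(N)z_N(q),\qquad D(q,t)=\frac{\log Z(q,t)}{q-1}.
\]
Thus $D(q,t)$ is the R\'enyi divergence of order $q$ between $P^t$ and $Q^t$.

\begin{proposition}\label{prop:renyi}
For every $h$ and every $t>0$, we have $D(2,t)\le D(1/2,Ct)+C$.
\end{proposition}

The proof follows Gross's idea of differentiating in the exponent \cite{Gro75}, with sample size in the role of time. The ingredient specific to ranks is that if inserting a letter increases $L$ by a large factor, then so does repeating that letter.

\section{The case of degree two}\label{sec:two}

The likelihood ratio \eqref{eq:L} is a polynomial of degree up to $N$ in the letters, whereas the statistics of Mann--Whitney, Cram\'er--von Mises and Wald--Wolfowitz have degree at most two. We now show that higher degrees are almost unnecessary.

Let $0=\Gamma_0<\Gamma_1<\cdots$ be the arrival times of a unit-rate Poisson process. An \emph{anchor} is a pair $(u,\pm)$ with $u\in[0,1]$. For $t>0$ and a finite set $S$ of positive integers, define
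\[
c_S=\E\prod_{j\in S}h(u\pm\Gamma_j/t),\qquad
W_t(u,\pm)=\underbrace{\sum_jc_j^2}_{W^{(1)}}+\underbrace{\sum_{i<j}c_{ij}^2}_{W^{(2)}} .
\]
The $c_j$ and $c_{ij}$ are the first and second moments of the letters read from $u$ in the chosen direction. Let $W_t$ be the maximum of $W_t(u,\pm)$ over all anchors, and put $t_*=\min\{t:W_t\ge1\}$. Lemma~\ref{lem:W} shows that $1/2\le t_*<\infty$. A \emph{quadratic scan} is a statistic
\[
\max_{0\le s\le2n}\Bigl(\sum_jb_jw_{s+j}+\sum_{i<j}b_{ij}w_{s+i}w_{s+j}\Bigr),\qquad w_j=0\text{ for }j>2n,
\]
applied to the word or to its reversal.

\begin{theorem}\label{thm:two}
For all continuous $F\neq G$, we have $n_*\ge ct_*$. Conversely, if $0<\alpha\le1/4$ and $n\ge Ct_*\log(t_*/\alpha)$, then rejecting for large values of a suitable quadratic scan gives level $\alpha$ and power at least $1-\alpha$. In particular,
\[
ct_*\le n_*\le Ct_*\log(4t_*).
\]
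\end{theorem}

Both ends of this range occur, and the term $W^{(2)}$ cannot be dropped (Section~\ref{sec:app}). The main step is that degrees one and two control all higher degrees, provided the anchor may vary.

\begin{proposition}\label{prop:low}
Let $\rho=2^{-13}$. There is an absolute constant $c_0\in(0,1)$ such that $W_t\le c_0$ implies
\begin{enumerate}[label=(\alph*)]
\item $\sum_S\rho^{|S|}c_S^2\le C$ for every anchor, and
\item $K_{\lfloor\rho N\rfloor}\le C$ for every odd integer $N\le t$.
\end{enumerate}
\end{proposition}

\begin{remark}
Low-degree projections of likelihood ratios are commonly used to predict what fast algorithms can do \cite{KWB19}. Here they limit all rank tests, whatever their running time.
\end{remark}

\section{Hypothesis testing when the alternative is unknown}\label{sec:unknown}

The tests above depend on $h$. If the benchmark is the likelihood-ratio test, this dependence cannot be removed: alternatives with $|h|\equiv1$ are detected with boundedly many observations, yet no single test detects them all at any sample size. We use the best rank test as the benchmark instead. This follows the competitive formulation of \cite{AD12}, where the benchmark is the best label-invariant test for discrete distributions.

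For an interval $J\subset\{1,\dots,2n\}$ and $\mu\in(0,1]$, let
\[
S_{J,\mu}=\sum_{i<j\text{ in }J}(1-\mu)^{j-i-1}w_iw_j,\qquad
\mathcal D_n=\max_{J,\mu}\frac{S_{J,\mu}}{\sqrt{|J|/\mu}} .
\]
The maximum runs over nonempty intervals and over $\mu\in\{1,\frac12,\frac14,\dots\}$ with $\mu\ge1/(2n)$. If each observation is declared a cut point with probability $\mu$, then $S_{J,\mu}$ is the expected excess of concordant over discordant pairs not separated by a cut. It is thus a version of Dixon's sum of squared rank spacings \cite{Dix40} at scale $1/\mu$. For $\mu=1$ it is an affine function of the number of runs \cite{WW40}. Updating one endpoint at a time computes $\mathcal D_n$ in $O(n^2\log n)$ operations.

\begin{theorem}\label{thm:universal}
\leavevmode
\begin{enumerate}[label=(\alph*)]
\item Let $0<\alpha\le1/4$, and reject when $\mathcal D_n$ exceeds its null $(1-\alpha)$-quantile. This test has power at least $1-\alpha$ against every continuous pair $F\ne G$ for which
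\[
n\ge C_\alpha\,n_*^{5/4}\log^{3/2}(2n_*),
\]
where $C_\alpha$ depends on $\alpha$ only.
\item If $m\ge C$ and $n\le cm^{5/4}$, then every test of $\mathcal H_0$ of level $1/4$, whether based on ranks or not, has power less than $3/4$ against some pair with $n_*\le m$.
\end{enumerate}
\end{theorem}

Part (a) applies to all competing rank tests at once. These include the tests of \cite{ETS20} with any weights and any $p$, even when the weights are chosen with full knowledge of $F$ and $G$.

\section{Application to non-parametric hypothesis tests}\label{sec:app}

Suppose that a model specifies $F$ and $G$, but the data are recorded on an unknown increasing scale. Then only $h$ is known. In this situation Theorem~\ref{thm:main} gives the minimax sample size among all tests, by the following form of the Ramsey reduction of \cite{DKN15}.

\begin{proposition}\label{prop:ramsey}
Suppose a test has level $\alpha$ under every continuous $F=G$, and power at least $1-\alpha$ against every continuous pair with a given function $h$. Then some rank test with the same sample size has both properties.
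\end{proposition}

\begin{example}[Oscillating alternatives]\label{ex:cos}
Let $h(u)=\delta\cos(2\pi Mu)$, with $0<\delta\le1$ and $M$ a positive integer. Then
\[
n_*\asymp t_*\asymp\delta^{-2}+(M/\delta^2)^{2/3}+(M/\delta)^{4/5}.
\]
Ranks therefore match the order $\delta^{-2}$ of the likelihood-ratio test exactly when $M=O(1/\delta)$. For $\delta=1$ we recover the exponent $4/5$ of \cite{DKN15}. In that case $W^{(1)}\le(t/M)^2$, so the linear term is still negligible when detection becomes possible.
\end{example}

\begin{example}[A narrow feature]\label{ex:spike}
For small $\varepsilon>0$, let $h=1$ on $(\frac12-\varepsilon,\frac12]$, $h=-1$ on $(\frac12,\frac12+\varepsilon)$, and $h=0$ elsewhere. Then $t_*\asymp1/\varepsilon$, while $n_*\asymp\varepsilon^{-1}\log(1/\varepsilon)$. Although the position of the feature is known, a rank test pays a logarithm to find it in the word.
\end{example}

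We close with three comments on scope.
\begin{enumerate}
\item For unequal sample sizes, subsampling shows that the sufficient conditions on $n$ apply to the smaller size and the necessary conditions to the larger. The orders of magnitude are thus unchanged when the ratio of sizes is bounded. Strongly unbalanced designs are not resolved here.
\item The constants produced by the proofs are large, and we have not optimized them.
\item We do not know the optimal power of the logarithm in Theorem~\ref{thm:universal}.
\end{enumerate}

\clearpage
\appendix
\section*{Supplementary Material}

\section{Preliminaries}

We use three published inequalities. Let $f$ be a function of a Poisson process with finite intensity measure $\nu$, and let $f_z$ be its value after a point $z$ is added. Wu's inequality \cite{Wu00} states that, for $f>0$ with $f\log f$ integrable,
\begin{equation}\label{eq:wu}
\Ent f:=\E f\log f-\E f\log\E f\le\int\E\Bigl[f_z\log\frac{f_z}f-f_z+f\Bigr]\nu(\mathrm dz).
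\end{equation}
The Poincar\'e inequality \cite[Ch.~18]{LP17} states that, for square-integrable $f$,
\begin{equation}\label{eq:poincare}
\Var f\le\int\E(f_z-f)^2\,\nu(\mathrm dz).
\end{equation}
Bonami's inequality \cite[Ch.~9]{OD14} states that a polynomial $T$ of degree at most two in independent fair signs satisfies
\begin{equation}\label{eq:bonami}
\|T\|_p\le(p-1)\|T\|_2\qquad(p\ge2).
\end{equation}
Note that $P^t$ is the law of the labels of a rate-$t$ Poisson process on $[0,1]$, where a point at $u$ receives an independent sign with mean $h(u)$.

\begin{lemma}\label{lem:basic}
\leavevmode
\begin{enumerate}[label=(\alph*)]
\item $z_N(q)$ is nondecreasing in $N$ for $q\ge1$ and nonincreasing for $0<q\le1$. Moreover $K_N\le2^N$, $K_{M+N}\ge K_MK_N$, and $K_N\to\infty$ if $h\neq0$.
\item $K_{16n_\alpha}\ge1/(2\alpha)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Splitting the positions of a word at random into sets of sizes $M$ and $N$ maps $P_{M+N}$ to $P_M\otimes P_N$, and likewise for $Q$. Jensen's inequality gives the monotonicity and the product bound. Since $L\le2^N$, we have $K_N\le 2^N$. If $K_N=1$ for all $N$, then $h$ is orthogonal to the densities of all uniform order statistics. These span the polynomials, so $h=0$. Otherwise the product bound gives $K_N\to\infty$.

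(b) Let $n=n_\alpha$. Given a word of length $16n$, accept if either letter occurs fewer than $n$ times. This has probability at most $2e^{-49n/8}<0.005$. Otherwise keep $n$ letters of each kind at random and apply the test defining $n_\alpha$. The result has level $\alpha$ under $Q_{16n}$ and power at least $0.74$ under $P_{16n}$. By Cauchy--Schwarz, $1/2\le0.74^2\le\alpha K_{16n}$.
\end{proof}

\section{Proof of Proposition \ref{prop:renyi}}

Fix $q\in[1/2,2]\setminus\{1\}$ and put $\lambda=q-1$. For $r\ge0$ define
\begin{align*}
A(r)&=\frac{r(\lambda r^\lambda\log r-r^\lambda+1)}{\lambda^2}=r\int_1^rx^{q-2}\log x\dd x,\\
B(r)&=\frac{r^q-1-q(r-1)}{\lambda}=q\int_1^r(r-x)x^{q-2}\dd x,
\end{align*}
with the values at $0$ given by continuity. Both functions are nonnegative. The integral forms give, uniformly in $q$,
\begin{equation}\label{eq:AB}
A(r)\le C(r-1)^2\le C'B(r)\ \ (r\le4),\qquad A(r)\le Cr^{q+1}\ \ (r\ge4),\qquad B(r)\ge cr\ \ (r\ge2).
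\end{equation}
For the second bound use $A(r)\le r^{\max(q,1)}\log^2r$, and for the third use convexity of $B$.

Let $w\sim Q_N$, let $i$ be a uniform position, and let $w^{-i}$ be $w$ with letter $i$ deleted. Put $R=L(w)/L(w^{-i})$. Random deletion maps $P_N$ to $P_{N-1}$ and $Q_N$ to $Q_{N-1}$, so $\E[L(w)\mid w^{-i}]=L(w^{-i})$. In particular $L(w^{-i})=0$ forces $L(w)=0$, and such terms are omitted. Set
\[
a_N=\E\bigl[L(w^{-i})^qA(R)\bigr],\qquad b_N=\E\bigl[L(w^{-i})^qB(R)\bigr]=\frac{z_N(q)-z_{N-1}(q)}\lambda .
\]

\begin{lemma}\label{lem:double}
$a_N\le C(b_N+b_{N+1})$.
\end{lemma}

\begin{proof}
By \eqref{eq:AB}, the terms with $R\le4$ contribute at most $Cb_N$. Suppose $R>4$. Let $w'$ be $w$ with letter $i$ doubled, and put $R'=L(w')/L(w)$. On the simplex of increasing $(u_j)_{j\ne i}$, with $u_0=0$ and $u_{N+1}=1$, define
\[
I_k=\int\Bigl(\int_{u_{i-1}}^{u_{i+1}}(1+w_ih)\Bigr)^k\prod_{j\ne i}(1+w_jh(u_j))\dd u .
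\]
By \eqref{eq:L},
\[
L(w^{-i})=(N-1)!\,I_0,\qquad L(w)=N!\,I_1,\qquad L(w')=(N+1)!\,I_2/2 .
\]
Cauchy--Schwarz gives $I_0I_2\ge I_1^2$, hence $R'\ge R/2>2$. By \eqref{eq:AB},
\[
L(w^{-i})^qA(R)\le CL(w)^qR\le C'L(w)^qB(R').
\]
The map $(w,i)\mapsto(w',i)$ is injective, and the probabilities of these two pairs differ by the factor $2(N+1)/N\le4$. The terms with $R>4$ therefore contribute at most $Cb_{N+1}$.
\end{proof}

Apply \eqref{eq:wu} to $f=L^\lambda$ and the labelled process generating $P^t$, under which $L>0$ almost surely. Adding an independent point to $N-1$ points gives a word of law $P_N=L\,Q_N$, in which the new letter has a uniform position independent of the word. Hence
\[
\Ent(L^\lambda)\le t\lambda^2\sum_{N\ge1}\pi_t(N-1)a_N .
\]
Write $Z=Z(q,t)=\E_{P^t}L^\lambda$. Termwise differentiation is justified by $L\le2^N$, and gives
\[
\partial_qD=\frac{\Ent(L^\lambda)}{\lambda^2Z},\qquad\partial_tD=\frac1Z\sum_{N\ge1}\pi_t(N-1)b_N .
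\]
Since $t\pi_t(N-1)=N\pi_t(N)$, Lemma~\ref{lem:double} yields
\[
\partial_qD\le Ct\,\partial_tD+\frac CZ\sum_{N\ge1}N\pi_t(N)b_{N+1}.
\]
The terms with $N\le20t$ contribute at most $Ct\,\partial_tD$. For the others, the inequality $(x^\lambda-1)/\lambda\le x-1$ gives $b_{N+1}\le(z_{N+1}(q)-1)/\lambda\le2^{N+1}$. The empty word gives $Z\ge e^{-t}$, so $\pi_t(N)/Z\le t^N/N!\le(e/20)^N$. These terms therefore sum to at most $C$. We conclude that
\[
\partial_qD\le C_1t\,\partial_tD+C_1
\]
for an absolute constant $C_1$. The function $D$ extends smoothly across $q=1$, because $Z(1,t)=1$. Thus $q\mapsto D(q,te^{C_1(2-q)})$ has derivative at most $C_1$. Integrating over $[1/2,2]$ proves the proposition.\qed

\section{Proof of Theorem \ref{thm:main}}

Lemma~\ref{lem:basic} gives $K_{32n_\alpha}\ge(2\alpha)^{-2}\ge1/\alpha$, so $N_\alpha\le32n_\alpha$. For the converse, we claim that for a large absolute constant $C_2$,
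\begin{equation}\label{eq:suff}
Z(2,t)\ge C_2\alpha^{-2}\ \text{ and }\ t\ge C_2\log(1/\alpha)\quad\Longrightarrow\quad n_\alpha\le Ct .
\end{equation}
Take $n=\lceil Ct\rceil$. Proposition~\ref{prop:renyi} and monotonicity give $Z(1/2,n)\le CZ(2,t)^{-1/2}\le\alpha/2$. The two errors of the test $\{L\ge1\}$ between $Q^n$ and $P^n$ sum to $\E_{Q^n}\min(L,1)\le Z(1/2,n)$.

To run this test on two samples of size $n$, draw two independent Poisson$(n/2)$ counts and keep that many letters of each kind at random. Accept if either count exceeds $n$, which has probability at most $2e^{-n/6}\le\alpha/2$. This is a rank test of level $\alpha$ and power at least $1-\alpha$, proving \eqref{eq:suff}.

Now take $t=2kN_\alpha$, with $k$ a large absolute integer. A Poisson$(t)$ variable is at least $t/2$ with probability at least $1/2$, so $Z(2,t)\ge K_{kN_\alpha}/2\ge\alpha^{-k}/2$. Also $N_\alpha\ge\log_2(1/\alpha)$. Hence \eqref{eq:suff} applies and $n_\alpha\le CN_\alpha$.\qed

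\section{Proof of Proposition \ref{prop:low}}

Rescale so that $h$ is supported on $[0,t]$. By reflection it suffices to treat anchors pointing to the right. Let $V_j=x+\Gamma_j$ and $V_j'=x'+\Gamma_j'$ be independent walks from arbitrary $x,x'\ge0$. Let $\xi_j$ be independent Bernoulli$(\rho)$ variables, and put $y_j=h(V_j)h(V_j')$. We will bound moments of a smoothed version of $\prod_j(1+\xi_jy_j)$. All estimates are uniform in $x,x'$, and the constants do not depend on $c_0\le1$.

Define $\tau_0=0$ and $\tau_b=\min\{j\ge\tau_{b-1}+5:\xi_j=0\}$. Block $b$ consists of the $r_b$ indices strictly between $\tau_{b-1}$ and $\tau_b$, so $\PP(r_b=r)=(1-\rho)\rho^{r-4}$ for $r\ge4$. Let $\cF_b$ be generated by $(\xi_j)_{j\le\tau_b}$ and $(V_{\tau_a},V'_{\tau_a})_{a\le b}$. The construction starts afresh at each $\tau_b$. Given $\cF_\infty$, the points of each walk in each block are uniform order statistics between the endpoints, independently across blocks and walks.

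For a subset $S$ of a block, let $m_S=\E[\prod_{j\in S}h(V_j)\mid\cF_\infty]$, and define $m_S'$ likewise. Then
\[
1+\zeta_b:=\E\Bigl[\prod_{j\in\text{block }b}(1+\xi_jy_j)\Bigm|\cF_\infty\Bigr]=1+\sum_Sm_Sm_S',
\]
where $S$ runs over the nonempty subsets of block $b$ on which $\xi=1$. This variable is $\cF_b$-measurable and lies in $[0,2^{r_b}]$. Let $\zeta_b^{(1)}$ and $\zeta_b^{(2)}$ be the parts of the sum with $|S|=1$ and $|S|=2$.

\begin{lemma}\label{lem:block}
There are $\cF_b$-measurable variables $e_b\ge0$ with $\E\sum_b2^{12r_b}e_b\le Cc_0$ and
\[
\zeta_b^2,\ (\zeta_b^{(1)})^2\le4^{r_b}e_b,\qquad|\zeta_b-\zeta_b^{(1)}|,\ |\zeta_b^{(2)}|\le2^{r_b}e_b .
\]
\end{lemma}

\begin{proof}
Let $g(v)=\E h(v+\Gamma_1)$, so that $h=g-g'$ almost everywhere. Integration by parts shows that, for bounded Lipschitz $f$ and $j\ge1$,
\begin{equation}\label{eq:parts}
\E f'(V_j)=\E f(V_j)-\E f(V_{j-1}).
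\end{equation}
Put $\gamma_j=\E g(V_j)^2$. Since $hg=g^2-(g^2)'/2$, we obtain
\begin{equation}\label{eq:adjacent}
c_{j,j+1}=\E(hg)(V_j)=\tfrac12(\gamma_{j-1}+\gamma_j).
\end{equation}
Hence $\sum_{j\ge0}\gamma_j^2\le4c_0$. A summed form of \eqref{eq:adjacent} is used in \cite{DKN15}.

Consider a block of $r$ points of the first walk, with endpoints $v<v+\ell$. Put
\[
\bar\gamma=g(v)^2+g(v+\ell)^2+\frac1\ell\int_v^{v+\ell}g^2,\qquad\eta=3r^3(1+\ell^{-2})\bar\gamma .
\]
Place fewer than $r$ uniform points in $[v,v+\ell]$, and let $\Delta$ be the integral of $h$ over the $i$th of the resulting gaps, for any fixed $i$. Since $h=g-g'$, the quantity $|\Delta|$ is at most $\int_v^{v+\ell}|g|$ plus the values of $|g|$ at the two ends of the gap. Therefore $\E\Delta^2\le3(\ell^2+r)\bar\gamma\le\ell^2\eta/r^2$.

If $|S|=1$, integrating out the variable in $S$ gives $m_S=(r/\ell)\E\Delta$, with $r-1$ points placed. Thus $m_S^2\le\eta$. If $|S|\ge2$, integrate out two variables in $S$ and bound the other factors by $1$. This produces the factor $r(r-1)/\ell^2$, times either a product of two gap integrals or, if the variables are adjacent, half the square of one. Thus $m_S^2\le|m_S|\le\eta$. The pointwise bounds in the lemma follow with $e_b=\eta\eta'$, where $\eta'$ is defined from the second walk.

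It remains to bound the expectation. Condition on $\xi$, and let the block have endpoints $V_j$ and $V_{j+r+1}$. The average of $g^2$ over the block is the conditional mean of $r^{-1}\sum_{i=1}^rg(V_{j+i})^2$. Hence
\[
\E[\eta\mid\xi]\le3r^3\sum_{i=0}^{r+1}\E\bigl[g(V_{j+i})^2(1+\ell^{-2})\bigr].
\]
For $i\le2$ we have $\ell\ge V_{j+i+3}-V_{j+i}$, because $r\ge4$. This increment is independent of $V_{j+i}$, and $\E\Gamma_3^{-2}=1/2$, so $\E[g(V_{j+i})^2\ell^{-2}]\le\gamma_{j+i}$. For $i\ge3$ use $\ell\ge V_{j+i}-V_j$. The density $p_i$ of $\Gamma_i$ satisfies $y^{-2}p_i(y)\le p_{i-2}(y)$, so the same expectation is at most $\gamma_{j+i-2}$. Altogether $\E[\eta\mid\xi]\le9r^3\sum_{i=0}^{r+1}\gamma_{j+i}$.

The walks are independent, and a block of size $r$ starts after index $j$ with probability at most $\rho^{r-4}$. Cauchy--Schwarz in $j$ now gives
\[
\E\sum_b2^{12r_b}e_b\le\sum_{r\ge4}2^{12r}\rho^{r-4}\cdot81r^6(r+2)^2\cdot4c_0\le Cc_0.\qedhere
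\]
\end{proof}

The terms $\zeta_b^{(1)}$ need not be small in absolute sum, so we must use their cancellation.

\begin{lemma}\label{lem:max}
If $c_0$ is small enough, then $\Pi_b=\prod_{a\le b}(1+\zeta_a)$ satisfies $\E\sup_b\Pi_b^3\le C$.
\end{lemma}

\begin{proof}
Let $\Sigma=\sum_b\zeta_b^{(1)}$. The rearrangements below are justified because $\sum_j|y_j|$ is bounded by a Poisson variable. Primes will denote coefficients for the anchor $x'$. Put
\[
\varphi(x,x')=\E\Sigma=\rho\sum_jc_jc_j',\qquad\varphi_b=\varphi(V_{\tau_b},V'_{\tau_b}),\qquad d_b=\varphi_b-\varphi_{b-1}.
\]
By Cauchy--Schwarz, $|\varphi|\le c_0\le1$. The variables $M_b=\zeta_b^{(1)}+d_b$ are the differences of the martingale $\E[\Sigma\mid\cF_b]$. Splitting $\sum_{i<j}\xi_i\xi_jy_iy_j$ according to whether $i$ and $j$ share a block gives
\[
\E\Sigma^2=\E\sum_b(\zeta_b^{(1)})^2+2\rho^2\sum_{i<j}c_{ij}c_{ij}'-2\E\sum_b\zeta_b^{(2)}\le Cc_0,
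\]
by Lemma~\ref{lem:block} and Cauchy--Schwarz. Hence $\E\sum_bM_b^2\le Cc_0$, and so $\E\sum_bd_b^2\le Cc_0$.

Put $\Theta_b=(1+\zeta_b)e^{d_b}$. Since $|d_b|\le2$,
\[
\Theta_b^{12}\le1+12(\zeta_b+d_b)+C(2^{10r_b}\zeta_b^2+d_b^2)\le1+12M_b+C_3(2^{12r_b}e_b+d_b^2).
\]
The first inequality is Taylor's theorem when $\zeta_b\le1$, and follows from $\zeta_b\le2^{r_b}$ otherwise. The second is Lemma~\ref{lem:block}. Let $v_{b-1}=C_3\E[2^{12r_b}e_b+d_b^2\mid\cF_{b-1}]$. Then
\[
\Omega_b=\prod_{a\le b}\Theta_a^{12}e^{-v_{a-1}}
\]
is a nonnegative supermartingale started at $1$. The maximal inequality gives $\E\sup_b\Omega_b^{1/2}\le2$.

Our estimates hold from every starting pair, so $\E[\sum_{a\ge b}v_a\mid\cF_b]\le Cc_0\le1/2$ once $c_0$ is small. We now use Khas'minskii's argument \cite{Kha59}. Successive conditioning gives
\[
\E\Bigl(\sum_av_a\Bigr)^k\le k!\,\E\sum_{a_1\le\dots\le a_k}v_{a_1}\cdots v_{a_k}\le k!\,2^{-k},
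\]
and hence $\E e^{\sum_av_a}\le2$. Finally, the $d_a$ telescope, so $\Pi_b^3\le e^6\Omega_b^{1/4}e^{\sum_av_a/4}$. Cauchy--Schwarz completes the proof.
\end{proof}

For (a), take $x=x'$. Then
\[
\sum_S\rho^{|S|}c_S^2=\E\prod_j(1+\xi_jy_j)=\lim_b\E\Pi_b\le C .
\]

For (b), let $N=2m+1\le t$. By Lemma~\ref{lem:W} below, whose proof does not use this section, $W_N\le c_0$. We may therefore assume $t=N$. Let $U$ and $U'$ be independent vectors of $N$ uniform order statistics on $[0,N]$, and put
\[
\mathcal J=\E\prod_{j\le N}\bigl(1+\xi_jh(U_j)h(U_j')\bigr).
\]
This is the second moment of the likelihood ratio when one observes $\xi$ and the letters with $\xi_j=1$. Forgetting their positions leaves a word of Binomial$(N,\rho)$ length, and this length has median at least $\lfloor\rho N\rfloor$. By Jensen's inequality, $\mathcal J\ge K_{\lfloor\rho N\rfloor}/2$.

Build blocks from the left end and keep those with $\tau_b\le m$. Do the same from the right end. The number $k$ of indices left in the middle is at most $9$ plus the lengths of the two runs of ones in $\xi$ adjacent to index $m+1$. Thus $\E8^k\le C$. Condition on $\xi$ and the block endpoints, and bound each middle factor by $2$. H\"older's inequality gives
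\[
\mathcal J\le\|\Pi^{\rm left}\|_3\,\|2^k\|_3\,\|\Pi^{\rm right}\|_3,
\]
where $\Pi^{\rm left}$ and $\Pi^{\rm right}$ are the products of the factors $1+\zeta$ over the retained blocks. The density of $(U_1,\dots,U_m)$ with respect to the law of $(\Gamma_1,\dots,\Gamma_m)$ is $\pi_{N-u_m}(N-m)/\pi_N(N)$ for $u_m<N$, and zero otherwise. By Stirling's formula it is at most $2$. Hence $\|\Pi^{\rm left}\|_3^3\le4\E\sup_b\Pi_b^3\le C$. The right side is handled by reflection.\qed

\section{Proof of Theorem \ref{thm:two}}

Fix an anchor, and label the points $u\pm\Gamma_j/t$ independently with means given by $h$. The resulting infinite sequence $w_1,w_2,\dots$ satisfies $\E\prod_{j\in S}w_j=c_S$. It is the part of a $P^t$-word that lies beyond $u$, followed by fair signs. Define
\[
T_t(w)=\sum_jc_jw_j+\sum_{i<j}c_{ij}w_iw_j .
\]
This polynomial has mean $W_t(u,\pm)$. Under fair signs it has mean $0$ and variance $W_t(u,\pm)$.

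\begin{lemma}\label{lem:W}
$W_t(u,\pm)$ is continuous in $(t,u)$, superadditive in $t$, and at most $t+t^2/2$. If $h\ne0$, then $W_t\to\infty$ as $t\to\infty$.
\end{lemma}

\begin{proof}
Both $|c_j|$ and $|c_{ij}|$ are at most $\PP(\Gamma_j\le t)$, and $\sum_jj\,\PP(\Gamma_j\le t)=t+t^2/2$. This gives the upper bound and locally uniform summability. Each coefficient is continuous, because the law of the points involved is continuous in total variation.

Split a sequence of rate $t+t'$ into sequences of rates $t$ and $t'$, using marks independent of the letters. Apply $T_t$ to the first and $T_{t'}$ to the second, and add. The sum has mean $s=W_t(u,\pm)+W_{t'}(u,\pm)$. For fixed marks it is a polynomial of degree at most two, with no constant term, whose squared coefficients sum to $s$. By Cauchy--Schwarz its mean is at most $(sW_{t+t'}(u,\pm))^{1/2}$. This proves superadditivity.

Finally, at the anchor $(0,+)$ we have $c_1=t\int_0^1e^{-tv}h(v)\dd v$. If $h\neq0$ this is nonzero for some $t$, and superadditivity gives $W_t\to\infty$.
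\end{proof}

Let $t_0$ be the smallest $t$ with $W_t=c_0$. By the lemma, $t_0\le t_*\le\lceil1/c_0\rceil t_0$. Lemma~\ref{lem:basic} gives $K_{16kn_*}\ge2^k$. Taking $k$ to be a large constant and comparing with Proposition~\ref{prop:low}(b), we find that every odd $N\le t_0$ is at most $Cn_*$. Hence $t_*\le Cn_*$.

For the converse, choose an anchor attaining $W_{t_0}=c_0$. After reflection it is $(u,+)$. Put $T=T_{t_0}$. For even $p$, expand $T^p$ in multilinear monomials, which have degree at most $2p$. Cauchy--Schwarz, Proposition~\ref{prop:low}(a) and \eqref{eq:bonami} show that, under the alternative,
\[
\E T^p\le(2p)^p\Bigl(\sum_{|S|\le2p}c_S^2\Bigr)^{1/2}\le C(2p/\rho)^p .
\]
The same bound holds under fair signs. Under either law, therefore,
\begin{equation}\label{eq:mgf}
\E e^{\theta(T-\E T)}\le e^{C\theta^2}\qquad(|\theta|\le c).
\end{equation}

Let $k=\lfloor2n/t_0\rfloor$. Assign each position of an infinite sequence independently to one of $k$ classes, with probability $t_0/(2n)$ each, and discard it otherwise. Apply $T$ to each class, sum, and average over the assignments. This defines a multilinear polynomial $\bar T$ of degree at most two. Let
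\[
\bar T_s=\bar T(w_{s+1},w_{s+2},\dots),
\]
with letters beyond the end of the word set to zero. Setting them to zero is the same as averaging over appended fair signs. We reject when the quadratic scan $\max_s\bar T_s$ is at least $kc_0/2$.

Under $Q_{2n}$, each $\bar T_s$ is a conditional expectation of a sum of $k$ independent null copies of $T$. By Jensen's inequality and \eqref{eq:mgf}, it reaches $kc_0/2$ with probability at most $e^{-ck}$.

Under $P^{2n}$, let $s$ be the number of points to the left of $u$. The classes are independent sequences of rate $t_0$, so $\bar T_s$ is a conditional expectation of a sum of $k$ independent copies of $T$ with mean $c_0$. It falls below $kc_0/2$ with probability at most $e^{-ck}$.

In both cases the two-sample experiment is obtained by conditioning on $n$ letters of each kind, an event of probability at least $c/n$. Both errors are thus at most $Cn^2e^{-ck}$. This is at most $\alpha$ when $n\ge Ct_*\log(t_*/\alpha)$.\qed

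\section{Proof of Theorem \ref{thm:universal}}

Rescale so that $h$ is supported on $[0,t]$, where $t\ge1$. Let $\Lambda=\{2^{-i}:i\in\mathbb Z,\ 1\le4^i\le t\}$. For $\lambda\in\Lambda$ and an interval $I\subset[0,t]$, put
\[
\cE_\lambda(I)=\iint_{x<y\text{ in }I}h(x)h(y)e^{-\lambda(y-x)}\dd x\dd y,\qquad s_\lambda(I)=\sqrt{|I|/\lambda}+1/\lambda,\qquad d=\sup_{\lambda,I}\frac{\cE_\lambda(I)}{s_\lambda(I)} .
\]
We first bound $W_t$ in terms of $d$, and then show that $d$ is the signal seen by $\mathcal D_n$.

\begin{lemma}\label{lem:energy}
$W_t\le C\bigl(dt^{1/4}+d^2t^{1/2}\log2t\bigr)$.
\end{lemma}

\begin{proof}
Since $d$ is invariant under reflection, we consider anchors $(x,+)$.

\emph{Smoothing.} For $I=[a,b]$, define
\[
g_{\lambda,I}(x)=\lambda\int_x^be^{-\lambda(y-x)}h(y)\dd y,
\]
and let $g_\lambda$ be the same with $b=\infty$. Either function $g$ satisfies $h=g-g'/\lambda$ on $I$. Consequently
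\begin{equation}\label{eq:energy}
\cE_\lambda(I)=\frac1\lambda\int_Ihg_{\lambda,I}=\frac1\lambda\int_Ig_{\lambda,I}^2+\frac{g_{\lambda,I}(a)^2}{2\lambda^2}.
\end{equation}
For $|I|\le1/\lambda$ this gives $g_{\lambda,I}(a)^2\le4d\lambda$. Cutting $[x,t]$ into such intervals and summing a geometric series gives $g_\lambda(x)^2\le Cd\lambda$ for all $x\ge0$. On $I$ we have $g_\lambda(x)=g_{\lambda,I}(x)+e^{-\lambda(b-x)}g_\lambda(b)$, so $\int_Ig_\lambda^2\le Cd(1+\sqrt{\lambda|I|})$.

Write $\A_kf(x)=\E f(x+\Gamma_k)$. The densities of $\Gamma_1,\dots,\Gamma_K$ at $y$ sum to $\PP(\Gamma_K>y)$. Hence, for $K\le\infty$,
\begin{equation}\label{eq:occupation}
\sum_{k=0}^K\A_kg_\lambda^2(x)=g_\lambda(x)^2+\E\int_x^{x+\Gamma_K}g_\lambda^2\le Cd\bigl(1+\sqrt{\lambda\min(K,t)}\bigr).
\end{equation}
We also need the difference bounds
\begin{equation}\label{eq:diff}
\begin{aligned}
\bigl((\A_k-\A_{k-1})f\bigr)^2&\le Ck^{-1}(\A_k+\A_{k-1})f^2&&(k\ge1),\\
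\bigl((\A_k-2\A_{k-1}+\A_{k-2})f\bigr)^2&\le Ck^{-2}(\A_k+\A_{k-1}+\A_{k-2})f^2&&(k\ge2).
\end{aligned}
\end{equation}
For the smallest $k$ in each line, these follow from Jensen's inequality. Otherwise, express the difference as an expectation over $\Gamma_m$, with $m=k-1$ or $m=k-2$, and apply Cauchy--Schwarz using
\[
\E\Bigl(\frac{\Gamma_m}m-1\Bigr)^2=\frac1m,\qquad\E\Bigl(\frac{\Gamma_m^2}{m(m+1)}-\frac{2\Gamma_m}m+1\Bigr)^2=\frac2{m(m+1)} .
\]

\emph{Degree one.} Let $a_k=\A_kh$, so that $c_k=a_k(x)$ and $a_k'=a_k-a_{k-1}$. Let $\lambda_k$ be the smallest $\lambda\in\Lambda$ with $\lambda^{-2}\le k$, and let $B_\lambda=\{k:\lambda_k=\lambda\}$. Every $k\in B_\lambda$ satisfies $\min(k,t)\le4\lambda^{-2}$. By \eqref{eq:parts},
\[
a_k=\A_kg_\lambda-\lambda^{-1}(\A_k-\A_{k-1})g_\lambda .
\]
Apply \eqref{eq:diff} to this identity and to its difference in $k$, and then use \eqref{eq:occupation}. Uniformly in $x$, we obtain
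\begin{equation}\label{eq:scale}
\sum_{k\in B_\lambda}a_k(x)^2+\lambda^{-2}\sum_{k\in B_\lambda,\,k\ge2}a_k'(x)^2\le Cd\lambda^{-1/2}.
\end{equation}
Summing over $\lambda\in\Lambda$ gives $W^{(1)}\le Cdt^{1/4}$.

\emph{Degree two.} We have $c_{j,j+k}=\A_j(ha_k)(x)$. For $k=1$, equations \eqref{eq:adjacent} and \eqref{eq:occupation}, with $g_1^2\le Cd$, give $\sum_jc_{j,j+1}^2\le Cd^2\sqrt t$. For $k\ge2$ and $\nu\in\Lambda$, write
\[
ha_k=g_\nu a_k-\nu^{-1}(g_\nu a_k)'+\nu^{-1}g_\nu a_k' .
\]
If $\nu^{-2}\le j$, then \eqref{eq:parts} and \eqref{eq:diff} give
\begin{equation}\label{eq:pair}
c_{j,j+k}^2\le C(\A_j+\A_{j-1})\bigl[g_\nu^2\bigl(a_k^2+\nu^{-2}(a_k')^2\bigr)\bigr](x).
\end{equation}
For $k\in B_\lambda$ choose $\nu=\max(\lambda,\lambda_j)$. By \eqref{eq:scale},
\[
\sum_{k\in B_\lambda,\,k\ge2}c_{j,j+k}^2\le Cd\lambda^{-1/2}\,(\A_j+\A_{j-1})g_\nu^2(x).
\]
Sum the last factor over $j$, using \eqref{eq:occupation}. The indices with $\nu=\lambda$ contribute at most $Cd\sqrt{\lambda t}$. The others contribute at most $\sum_{\nu>\lambda}Cd\nu^{-1/2}\le Cd\sqrt{\lambda t}$, since $\lambda^2t\ge1$. Each $\lambda$ therefore contributes at most $Cd^2\sqrt t$ to $W^{(2)}$, and $|\Lambda|\le C\log2t$.
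\end{proof}

\begin{proof}[Proof of (a)]
Under fair signs, $S_{J,\mu}$ has mean zero and variance at most $|J|/\mu$. By \eqref{eq:bonami}, its normalized value exceeds $v$ with probability at most $Ce^{-cv}$. Take a union bound over $(J,\mu)$ and condition on the word being balanced. This shows that the null $(1-\alpha)$-quantile of $\mathcal D_n$ is at most $C\log(n/\alpha)$.

Choose $t\in[2t_*,4t_*)$ so that $\kappa=2n/t$ is a power of two. By Theorem~\ref{thm:two}, $1\le t\le Cn_*$, and so $\kappa\ge1$. Since $W_t\ge1$, Lemma~\ref{lem:energy} gives
\begin{equation}\label{eq:d}
d\ge ct^{-1/4}(\log2t)^{-1/2}.
\end{equation}
Choose $\lambda$ and $I$ with $\cE_\lambda(I)\ge ds_\lambda(I)/2$. By \eqref{eq:energy}, $\cE_\lambda(I)^{1/2}$ is a seminorm of $h\mathbf 1_I$. Replacing $I$ by one of its four quarters, we may assume
\[
|I|\le t/4,\qquad\cE_\lambda(I)\ge ds_\lambda(I)/32 .
\]

Each of the two distributions now gives $I$ mass at most $1/2$. For $p\le1/2$, Stirling's formula shows that Binomial$(n,p)$ probabilities are at most $C$ times the corresponding Poisson$(np)$ probabilities. Hence the law of the labelled observations in $I$ has density at most $C$ with respect to the labelled Poisson process of rate $\kappa$ on $I$. It suffices to work under the latter.

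Let $J$ index the observations in $I$. Put $\mu=\lambda/\kappa$, which is an admissible scale, and write $S=S_{J,\mu}$ and $\sigma=\kappa s_\lambda(I)$. If $N(x,y)$ counts the points strictly between $x$ and $y$, then $\E(1-\mu)^{N(x,y)}=e^{-\lambda|y-x|}$. Consequently
\[
\E S=\kappa^2\cE_\lambda(I)\ge\kappa d\sigma/32,\qquad\E|J|/\mu\le\sigma^2 .
\]

To bound the variance, let $B_z^+$ be the sum of $w_x(1-\mu)^{N(z,x)}$ over the points $x>z$ in $I$, where $w_x$ is the label of $x$. Define $B_z^-$ in the same way on the left. Both are bounded by $1/\mu$ in absolute value. Adding a point at $z$ changes $S$ by $\pm(B_z^-+B_z^+)-\mu B_z^-B_z^+$. By \eqref{eq:poincare},
\[
\Var S\le5\kappa\int_I\E\bigl[(B_z^-)^2+(B_z^+)^2\bigr]\dd z .
\]
We have $\E B_z^+=\kappa g_{\lambda,I}(z)/\lambda$. Adding a point at $y>z$ changes $B_z^+$ by at most $2(1-\mu)^{N(z,y)}$, so \eqref{eq:poincare} gives $\Var B_z^+\le4\kappa/\lambda$. By \eqref{eq:energy},
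\[
\kappa\int_I\E(B_z^+)^2\dd z\le\frac{4\kappa^2|I|}\lambda+\frac{\kappa^3\cE_\lambda(I)}\lambda\le4\sigma^2+\sigma\E S .
\]
The same bound holds for $B^-$ by reflection. Thus $\Var S\le C(\sigma^2+\sigma\E S)$.

Suppose $\kappa d\ge C/\alpha$. By the inequalities of Chebyshev and Markov and the density bound, we have $S\ge\E S/2$ and $|J|/\mu\le C\sigma^2/\alpha$ with probability at least $1-\alpha$ in the two-sample experiment. On this event $\mathcal D_n\ge c\sqrt\alpha\,\kappa d$. By \eqref{eq:d}, the test therefore has power at least $1-\alpha$ as soon as
\[
n\ge C_\alpha t^{5/4}(\log2t)^{1/2}\log2n .
\]
Since $t\le Cn_*$, this follows from the hypothesis after enlarging $C_\alpha$.
\end{proof}

\begin{proof}[Proof of (b)]
We use Ingster's random-sign construction \cite{IS03}. Divide $[0,1]$ into $M$ equal cells. For $s\in\{\pm1\}^M$, let $h_s$ equal $s_i/M$ on the left half of cell $i$ and $-s_i/M$ on the right half.

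Take $N=64M^2$. At least $N/2$ of the means $\E U_j=j/(N+1)$ lie at distance at least $1/(8M)$ from every multiple of $1/(2M)$. Since $\Var U_j\le1/(4N)$, each such $U_j$ stays in its half-cell with probability at least $3/4$. Hence $|\E h_s(U_j)|\ge1/(2M)$, and
\[
K_N\ge1+\sum_j(\E h_s(U_j))^2\ge9 .
\]
By Theorem~\ref{thm:main}, $n_*\le C_4M^2$ for every $s$.

Now draw $s$ uniformly, and sample from the densities $1+h_s$ and $1-h_s$. With respect to two uniform samples, the likelihood ratio of the full data has second moment
\[
\E_{s,s'}\Bigl(1+M^{-3}\sum_is_is_i'\Bigr)^{2n}\le\exp(2n^2/M^5).
\]
For $n\le M^{5/2}/2$, Cauchy--Schwarz bounds the average power of any test of level $1/4$ by $e^{1/4}/2<3/4$. Taking $M=\lfloor\sqrt{m/C_4}\rfloor$ proves the claim.
\end{proof}

\section{Proof of Proposition \ref{prop:ramsey}}

Let $\psi$ be the test. We may assume that it is symmetric within each sample. For a set $A$ of $2n$ positive integers and a balanced word $w$, put an independent uniform point in $[a,a+1)$ for each $a\in A$, and label the points in order by $w$. Let $\psi_A(w)$ be the resulting mean of $\psi$.

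Fix $\varepsilon>0$ and color each $A$ by the vector $\psi_A$, rounded to accuracy $\varepsilon$. Ramsey's theorem gives an infinite set of integers whose $2n$-subsets all have the same color. On these subsets, $\psi_A$ is within $\varepsilon$ of a single rank test $\psi^*$.

Choose $a_1<\dots<a_M$ from this set, and map the $i$th of $M$ equal cells of $[0,1]$ onto $[a_i,a_i+1)$ by an increasing affine map. The images of the densities $1\pm h$ form a continuous pair with the given function $h$. Replacing $h$ by its cell averages changes the law of the data by $o(1)$ in total variation as $M\to\infty$. After this replacement, the observations occupy distinct cells with probability $1-o(1)$, and they are uniform given their cells and labels. Hence the powers of $\psi$ and $\psi^*$ differ by at most $\varepsilon+o(1)$. The same argument with $h=0$ compares their levels.

The level and power of $\psi^*$ do not depend on $M$, so both of its errors are at most $\alpha+\varepsilon$. The set of rank tests is compact, so we may let $\varepsilon\to0$.\qed

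\section{Examples}

\begin{proof}[Proof of Example \ref{ex:cos}]
Rescale to $[0,t]$ with $t\ge1$, and put
\[
\theta=\frac{2\pi M}t,\qquad z=\frac1{1-\mathrm i\theta},\qquad\Psi_t=\min\Bigl(\delta^2t,\ \frac{\delta^4t}{\theta^2},\ \frac{\delta^4t}{\theta^4}\Bigr).
\]
We show that $W_t\le C\sqrt{\Psi_t}$ when $\Psi_t\le1$, and that $Z(2,t)\ge c\Psi_t$ when $t\ge C$. The first bound shows that $t_*$ is at least of the stated order. The second, with \eqref{eq:suff}, shows that $n_*$ is at most of that order. Since $t_*\le Cn_*$, the claim follows.

For the first bound, $h$ is symmetric, so consider anchors $(x,+)$. The lack of memory of the exponential law gives, for $0\le x\le t$,
\[
a_k(x)=\delta\Re\Bigl(e^{\mathrm i\theta x}z^k-\sum_{j<k}\pi_{t-x}(j)z^{k-j}\Bigr).
\]
Since $\sum_{k\ge1}|z|^{2k}=\theta^{-2}$ and $|a_k|\le\delta\,\PP(\Gamma_k\le t)$, we get
\[
\omega:=\sup_x\sum_ka_k(x)^2\le\min(\delta^2t,4\delta^2/\theta^2).
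\]
Jensen's inequality applied to $c_{j,j+k}=\A_j(ha_k)(x)$ gives $W^{(2)}\le\delta^2t\omega$. Equations \eqref{eq:adjacent} and \eqref{eq:pair}, with $\nu=1$ and $g_1=a_1$, give $W^{(2)}\le Ct\omega^2$. When $\Psi_t\le1$, these estimates imply $\omega^2\le C\Psi_t$ and $W^{(2)}\le C\Psi_t$, as required.

For the second bound, let $\beta_k=\int_0^tha_k$. Apply Cauchy--Schwarz to $L-1$ and each of the statistics $\sum_ja_j(0)w_j$ and $\sum_{j,k}\beta_kw_jw_{j+k}$. This gives
\[
Z(2,t)-1\ge\max\Bigl(\sum_ja_j(0)^2,\ \frac1t\sum_k\beta_k^2\Bigr).
\]
If $\theta>1$, then \eqref{eq:energy} and the formula for $a_1$ give $\beta_1\ge\int_0^t a_1^2\ge c\delta^2t/\theta^2$, which suffices.

Suppose $\theta\le1$. Then $0<\arg z\le\pi/4$, and $|z|^{2k}\ge e^{-1}$ for $k\le\theta^{-2}$. Summing $\cos^2(k\arg z)$ shows that $\sum_{k\le K}(\Re z^k)^2\ge cK$ for $1\le K\le\theta^{-2}$. Moreover,
\[
\int h(x)h(x+y)\dd x=\frac{\delta^2}2\bigl(t\cos\theta y+O(y+\theta^{-1})\bigr)\qquad(y\ge0).
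\]
Thus $\beta_k=\frac12\delta^2\bigl(t\Re z^k+O(\theta^{-2})\bigr)$ for $k\le\theta^{-2}$. If $\theta^2t$ exceeds a large constant, this gives $t^{-1}\sum_k\beta_k^2\ge c\delta^4t/\theta^2$. Otherwise, use $a_j(0)=\delta(\Re z^j+O(j/t))$ for $j\le ct$, with $c$ small, to get $\sum_ja_j(0)^2\ge c'\delta^2t$.
\end{proof}

\begin{proof}[Proof of Example \ref{ex:spike}]
At the anchor $(\frac12-\varepsilon,+)$, both $c_1$ and $c_2$ exceed $3/4$ once $t\varepsilon\ge C$. Hence $t_*\le C/\varepsilon$, and Theorem~\ref{thm:two} gives $n_*\le C\varepsilon^{-1}\log(1/\varepsilon)$.

Let $I$ be the support of $h$, and let $A$ count the $U_j$ in $I$. The product defining $K_N$ is at most $2^A$. It equals $1$ unless $U_j,U_j'\in I$ for some $j$. The densities of the $U_j$ are at most $C\sqrt N$ on $[1/4,3/4]$, so this event has probability at most
\[
\sum_j\PP(U_j\in I)^2\le C\varepsilon^2N^{3/2}.
\]
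Since $\E4^A\le e^{6N\varepsilon}$, Cauchy--Schwarz gives $K_N\le1+Ce^{3N\varepsilon}\varepsilon N^{3/4}$. For $N\le\log(1/\varepsilon)/(24\varepsilon)$, this bound tends to $1$ as $\varepsilon\to0$. Theorem~\ref{thm:main} now gives $n_*\ge c\varepsilon^{-1}\log(1/\varepsilon)$, and Theorem~\ref{thm:two} then gives $t_*\ge c/\varepsilon$.
\end{proof}

\end{document}
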